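\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\F}{\mathbb{F}}

\title{Sequential equilibrium without a mediator:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geffner and Halpern state that, in a synchronous system of $n>3k$ players, every $k$-resilient sequential equilibrium with a mediator can be implemented by cheap talk. We give a short proof that uses secure multiparty computation once, as a black box, and gets the off-path beliefs from a one-line estimate. For $k=1$ it proves their theorem that four players suffice. For $k\ge2$ we show that the theorem is false as stated: their definition can force players to agree after every possible history, and then no finite protocol can toss a coin. We prove the theorem for all $k$ under an amended definition. Single players must still be rational everywhere. A larger coalition must be rational at every point of the communication phase, provided that its members made their first moves as prescribed.
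\end{abstract}

\section{Introduction}

Many outcomes are easy to sustain with a \emph{trusted mediator}, who collects the players' information and tells each of them what to do. Work in both distributed computing and game theory asks when \emph{cheap talk} among the players can take the mediator's place. Ben-Or, Goldwasser, and Wigderson \cite{BGW} showed that $n>3k$ players can compute any function securely even if $k$ of them are faulty. Forges \cite{F90} and B\'ar\'any \cite{B92} showed that four players can implement mediated Nash equilibria. Abraham, Dolev, Gonen, and Halpern \cite{ADGH} did the same for \emph{$k$-resilient} equilibria, which withstand coalitions of up to $k$ players, when $n>3k$. This bound is tight \cite{ADH}.

Sequential equilibrium \cite{KW} is harder. Play must be optimal after any number of deviations, while a secure protocol promises nothing once more than $k$ players have deviated. Gerardi \cite{G04} settled the case $k=1$ for five or more players and priors with full support. Geffner and Halpern \cite{GH} (GH below) state the result for all $n>3k$.\footnote{Statement and section numbers refer to the arXiv version of \cite{GH}.} They reduce it to a claim about communication equilibria, assemble a protocol from verifiable secret sharing and circuit computation, and show that the protocol is a Nash equilibrium. They then construct \emph{paranoid} beliefs, under which a coalition thinks that it alone has been lied to, by comparing histories lexicographically. We know of no simpler proof in the literature.

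We give a shorter argument and also correct the statement. For $k=1$ we prove the theorem with GH's definition of equilibrium. \emph{For $k\ge2$ we do not, because with that definition it is false} (Proposition~\ref{prop:false}). For these $k$ we implement the same mediated outcomes with the same bound $n>3k$, but we exempt coalitions of two or more players at two kinds of off-path information sets (Definition~\ref{def:star}).

The proof rests on two observations. First, the secure computation can be placed between one round in which the players commit to their inputs and one round in which they learn their outputs. In between, a committed coalition can neither change nor learn anything, so we never look inside the computation. Second, a coalition that believes that only its own incoming messages were garbled is in the same position as an adversary that garbles those messages itself. The ordinary security guarantee therefore applies off the equilibrium path.

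Paranoid beliefs, and the idea of producing them by making late trembles far more likely than early ones, are due to GH. We replace their analysis of these trembles by Lemma~\ref{lem:belief}, and use none of their results. Sharing secrets with polynomials is due to Shamir \cite{S79}, and correcting errors in the shares to McEliece and Sarwate \cite{MS}. Masking an output with a key chosen by its recipient is a standard device. The one substantial result that we quote is the theorem of \cite{BGW}, on which GH also rely. It says nothing about incentives or beliefs.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:main} contains the main result and the counterexample, and Section~\ref{sec:proof} the proof. Section~\ref{sec:char} describes the implementable outcomes when the prior has full support.

\section{$k$-resilient equilibrium}\label{sec:def}

Throughout, $\Gamma=(P,T,q,A,U)$ is a finite Bayesian game with players $P=\{1,\dots,n\}$, type profiles $T$, prior $q$, action profiles $A$, and utilities $u_i:T\times A\to\mathbb R$. Each type has positive probability, but $q$ need not have full support. A normal-form game is a Bayesian game with one type profile.

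\subsection{Cheap-talk games}

We use the synchronous model of GH (see their Sections 2.2 and 6). A \emph{cheap-talk extension} of $\Gamma$ has finitely many rounds, followed by an \emph{action stage} in which the players move simultaneously in $\Gamma$. In each round, each player privately sends each player a message from a finite set. Silence may be one of the messages, and a player records her coin tosses by sending them to herself. Her \emph{local history} consists of her type and the messages that she has sent and received. A \emph{mediator extension} has one more participant, who exchanges messages in the same way, follows a fixed strategy, and never trembles. The \emph{outcome} of a strategy profile is the map $T\to\Delta(A)$ that it induces.

GH restrict attention to rational probabilities, since participants cannot compute with arbitrary real numbers. We impose this restriction on the mediator's coin tosses only. When $q$ has full support, this covers every rational outcome of every mediator (Section~\ref{sec:char}).

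\subsection{$k$-resilient sequential equilibrium}

Fix $k\ge1$. A \emph{coalition} is a nonempty set $K$ of at most $k$ players; the other players are \emph{outsiders}. A \emph{$K$-information set} consists of the nodes, at the start of a round or of the action stage, at which the members of $K$ have given local histories. A strategy for $K$ chooses the members' moves jointly, possibly at random, using their pooled histories.

A \emph{belief system} $b$ assigns a distribution on nodes to each information set of each coalition. It is \emph{consistent} with a profile $\sigma$ if it is the limit of the Bayesian beliefs of completely mixed profiles that converge to $\sigma$. A deviation by $K$ from $\sigma$ is \emph{profitable} at an information set if, under $b$, it strictly raises the expected utility of every member. For \emph{strong} resilience, replace ``every'' by ``some''. All our statements and proofs hold with either reading.

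\begin{definition}[GH, Definition 5]\label{def:gh}
A consistent pair $(\sigma,b)$ is a \emph{$k$-resilient sequential equilibrium} if no coalition has a profitable deviation at any of its information sets.
\end{definition}

\begin{definition}\label{def:star}
A $K$-information set is \emph{eligible} if either
\begin{itemize}
\item $|K|=1$; or
\item it precedes the action stage, and no member of $K$ has made a first-round move to which $\sigma$ gives probability zero.
\end{itemize}
A consistent pair $(\sigma,b)$ is a \emph{$k$-resilient sequential$^*$ equilibrium} if no coalition has a profitable deviation at any of its eligible information sets.
\end{definition}

At an eligible set, the outsiders may have done anything, and the members may have done anything after the first round. A deviation there may include the final actions. Hence Definition~\ref{def:star} also rules out profitable deviations at every action-stage set that the coalition then expects with positive probability, and in particular at all sets on the equilibrium path.

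The exemption at the action stage is prompted by Proposition~\ref{prop:false}. The exemption after a first-round deviation is needed even for the simplest mediator. Suppose that player 1 reports a bit, the mediator forwards it, and players 1 and 2 are both paid if 2 guesses the bit. After a false report the pair would gain if 2 disobeyed, but 2's own history does not tell her so.

Let $SE_k(\Gamma_{\CT})$ and $SE_k(\Gamma_d)$ be the sets of outcomes of $k$-resilient sequential equilibria of cheap-talk extensions and of mediator extensions, respectively. Define $SE_k^*$ in the same way from Definition~\ref{def:star}. Then $SE_k\subseteq SE_k^*$ and $SE_1=SE_1^*$.

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
If $\Gamma$ is a Bayesian game with $n>3k$ players, then $SE^*_k(\Gamma_{\CT})=SE^*_k(\Gamma_d)$, for both ordinary and strong resilience. In particular, $SE_k(\Gamma_d)\subseteq SE^*_k(\Gamma_{\CT})$, and $SE_1(\Gamma_{\CT})=SE_1(\Gamma_d)$ whenever $n\ge4$.
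\end{theorem}

Theorem 1 of GH is this equality without the stars. For $k\ge2$ they cannot be removed, however many players there are.

\begin{proposition}\label{prop:false}
For all $k\ge2$ and $n\ge3$, there is a normal-form game with $n$ players such that $SE_k(\Gamma_{\CT})\ne SE_k(\Gamma_d)$, for both ordinary and strong resilience.
\end{proposition}

\begin{proof}
Players 1, 2, and 3 each choose a bit, and the others have a single action. Everyone gets 3 if the three bits are equal, and 1 otherwise. A mediator can send one fair bit to all three players, who then play it. This gives everyone the maximum payoff from every node. So the even mixture of $000$ and $111$ is in $SE_k(\Gamma_d)$.

Now let $(\sigma,b)$ be a $k$-resilient sequential equilibrium of a cheap-talk extension. Take any complete history of the communication and any two players $i,j\in\{1,2,3\}$. Consider the $\{i,j\}$-information set at the action stage that contains this history. If $i$ and $j$ play different bits, they get 1. If both play the bit that they consider more likely for the third player, they expect at least 2. So under $\sigma$ they differ with probability zero. Since they randomize independently, they play the same pure action. Thus each history has a bit that all three players play with certainty.

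Every assignment of messages is a history. Changing one message changes the local histories of its sender and its recipient only. So one of the three players acts as before, and the common bit stays the same. Any two histories are linked by such changes, so the bit is constant. The even mixture is therefore not in $SE_k(\Gamma_{\CT})$.
\end{proof}

The last step is a chain argument of the kind used in lower bounds for agreement \cite{FL}. It works equally well if coin tosses are modeled as private chance moves. The step of GH's proof that fails is the end of their Proposition~3. A player who cannot reconstruct her recommendation best responds to her \emph{own} history, and this need not be a best response to the \emph{pooled} history of a coalition that contains her.

\subsection{Outline of the proof}

We first compress the mediator game into a single exchange, and then give a protocol that carries out this exchange. Lemma~\ref{lem:attack} shows that an attack on the protocol achieves only what could be achieved with the mediator. Lemma~\ref{lem:belief} gives beliefs under which every information set looks like part of such an attack. Sequential rationality is then inherited from the mediator game.

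\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A mediator may do nothing, so $SE^*_k(\Gamma_{\CT})\subseteq SE^*_k(\Gamma_d)$. For the converse, fix a $k$-resilient sequential$^*$ equilibrium $\tau$ of a mediator extension, and completely mixed profiles $\tau^m\to\tau$ that generate its beliefs.

\subsection{Constructing a one-shot game}

A \emph{plan} for player $i$ specifies her messages in each round as a function of her earlier messages, sent and received. A \emph{transcript} lists all her messages, sent and received. Let $S_i$ and $V_i$ be the finite sets of plans and transcripts. Running plans $s$ with the mediator produces transcripts $v$ with a rational distribution $\nu(s)$. We say that $v_i$ is \emph{possible after} $s_i$ if it has positive probability under $\nu(s_i,s_{-i})$ for some $s_{-i}$.

In the \emph{one-shot game}, each player hands in a plan, receives her transcript, and acts. Making all the random choices of messages in advance \cite{Kuhn} turns $\tau_i$ into a distribution $\rho_i(t_i)$ on plans. It turns $\tau_i^m$ into a distribution $\rho_i^m(t_i)$ that has full support and tends to $\rho_i(t_i)$. Let $\alpha_i(t_i,v_i)$ be the mixed action that $\tau_i$ plays after transcript $v_i$. A \emph{one-shot strategy} for $K$ chooses $s_K$ and then, having seen $v_K$, chooses $a_K$, both possibly at random. We need just two facts.

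\begin{itemize}
\item[(E1)] For each $K$ and $t_K$, no one-shot strategy is a profitable deviation from $(\rho,\alpha)$.
\item[(E2)] Let $v_i$ be possible after $s_i$. When the others use $\rho^m_{-i}$, the distribution of $(t_{-i},v_{-i})$ given $(t_i,s_i,v_i)$ converges as $m\to\infty$, and under its limit $\alpha_i(t_i,v_i)$ is a best response to $\alpha_{-i}$.
\end{itemize}
Fact (E1) holds because $K$ can play any one-shot strategy from its initial information set in the mediator game. Fact (E2) holds because the distribution in question is the Bayesian belief under $\tau^m$ at $i$'s information set $(t_i,v_i)$.

\subsection{Constructing the protocol}

Let $\F$ be a prime field with more than $n$ elements, large enough that each $S_i$ and $V_i$ can be viewed as a subset of $\F$. A \emph{polynomial} always has degree at most $k$ over $\F$. Interpolation gives two properties.
\begin{itemize}
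\item[(P1)] Any $k+1$ values of a uniformly random polynomial, at distinct points, are independent and uniform.
\item[(P2)] Distinct polynomials differ on at least $n-k\ge2k+1$ of the points $1,\dots,n$.
\end{itemize}
A word in $\F^n$ \emph{decodes} to a polynomial if it differs from that polynomial's values in at most $k$ places. By (P2), there is at most one such polynomial.

\begin{description}
\item[Round 1.] Player $i$ draws a plan $s_i$ from $\rho_i(t_i)$ and a uniform \emph{key} $p_i\in\F$. She draws uniform polynomials $f_i,f_i'$ subject to $f_i(0)=s_i$ and $f_i'(0)=p_i$. She sends the \emph{shares} $f_i(j),f_i'(j)$ to each $j$, herself included. She also tosses her coins for the next step.

\item[Rounds $2,\dots,R-1$.] With the shares that they received as inputs, the players run the secure protocol $\pi$ of Theorem~\ref{thm:bgw} (Appendix~\ref{app}) for the following function $F$. It decodes each player's shares to get $s_i$ and $p_i$, using fixed defaults if this does not give a plan and a key. It draws $v$ from $\nu(s)$. For each $i$, it draws a uniform polynomial $g_i$ subject to
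\[ g_i(0)=v_i \quad\text{and}\quad g_i(i)=p_i. \]
Its output to player $j$ is the list of values $g_i(j)$ for $i\ne j$.

\item[Round $R$.] Each $j$ sends $g_i(j)$ to each $i\ne j$.

\item[Action stage.] Player $i$ forms a word from the values that she has just received, with $p_i$ in position $i$. Suppose that it decodes to a polynomial $g$ such that $g(i)=p_i$ and $g(0)$ is possible after $s_i$. Then we say that she \emph{reads} $g(0)$, and she plays $\alpha_i(t_i,g(0))$.
\end{description}

A first-round move is \emph{well formed} if it arises as above from some plan in $S_i$, even one of probability zero. It then determines the plan and the key. After a well-formed move, a player follows the rules above whatever else happens. If she later sends a wrong message, she goes on as if she had sent the right one.

This defines $\sigma_i$ except at two kinds of information sets, which we call \emph{free}: those that follow an ill-formed first move, and those at the action stage where $i$ reads nothing. We fill these in once we have the beliefs.

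Fix $K$ and $t_K$. In an \emph{attack}, the outsiders' types and plans $(t_{-K},s_{-K})$ have an arbitrary distribution, the outsiders otherwise follow the protocol, and $K$ uses any randomized strategy. The \emph{view} of $K$ consists of its coin tosses and messages in rounds $1,\dots,R-1$.

\begin{lemma}\label{lem:attack}
Every attack can be coupled with plans $s_K$, transcripts $v$, polynomials $g_1,\dots,g_n$, and a random variable $Z$ so that the following hold.
\begin{itemize}
\item[(a)] $Z$ is independent of $(t_{-K},s_{-K})$. It determines the view, the plans $s_K$, and the values of each $g_i$ on $K$.
\item[(b)] Given $(Z,t_{-K},s_{-K})$, the distribution of $v$ is $\nu(s)$. Given $v$ as well, the $g_i$ with $i\in K$ are independent and uniform subject to $g_i(0)=v_i$ and to their values on $K$. In round $R$, each outsider $j$ sends $g_i(j)$ to each $i\ne j$.
\item[(c)] If a player $i$, in $K$ or not, made a well-formed first move, then its plan is $s_i$ and its key is $g_i(i)$. She reads $v_i$ whatever $K$ sends in round $R$.
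\item[(d)] Let $E$ be an event of positive probability determined by the view. Conditional on $E$, types and actions are distributed as when $K$ plays some one-shot strategy against outsiders who hand in $s_{-K}$ and use $\alpha_{-K}$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on the types and on round 1, and apply Theorem~\ref{thm:bgw}. We may then assume that $F$ is evaluated by a trusted party, and that a simulator, which knows only what $K$ knew after round 1, chooses $K$'s inputs and produces its view from its outputs. Take $s$, $v$, and the $g_i$ from this evaluation.

The coalition can alter at most $k$ entries of any word. So $F$ recovers the plan and key of every well-formed move, and the final word of the player $i$ who made that move decodes to $g_i$. This gives (c).

Let $Z_0$ consist of $K$'s knowledge after round 1 and the simulator's coins. By (P1), $Z_0$ is independent of the outsiders' types, plans, and keys. It determines all the members' shares that are input to $F$, and hence $s_K$ and $p_K$.

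Given $(Z_0,t_{-K},s_{-K},v)$, the outputs of $K$ are independent and uniform, again by (P1). Indeed, for $i\notin K$ the key $p_i$ is uniform, so only $g_i(0)$ is prescribed, and $K$ gets at most $k$ other values. For $i\in K$, two values of $g_i$ are prescribed, and $K$ gets at most $k-1$ others. Thus (a) and (b) hold when $Z$ consists of $Z_0$ and these outputs.

For (d), let $K$ draw $Z$ conditional on $E$ and hand in $s_K$. On receiving $v_K$, it draws the $g_i$ with $i\in K$ as in (b), and finishes the attack using the messages that they determine.
\end{proof}

Applying (a)--(c) when everyone follows the protocol shows that $\sigma$ has the same outcome as $\tau$.

\subsection{Constructing the beliefs}

Let $L$ bound the sizes of the message sets. Let $\delta_m>0$ be the least probability, over all $i$, $t_i$, $s_i$, and $v_i$ possible after $s_i$, that type $t_i$ receives $v_i$ when she hands in $s_i$ against $\rho^m_{-i}$. For $r=R,R-1,\dots,1$ in turn, set
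\[
c_r=\prod_{l>r}(\epsilon_l/L)^{n^2},\qquad \epsilon_r=\frac{\delta_m c_r}{m n^2},
\]
so that $c_R=1$. Let $\sigma^m$ be $\sigma$ with three changes:
\begin{itemize}
\item plans are drawn from $\rho^m$;
\item each round-$r$ message is independently \emph{garbled}, that is, replaced by a uniform message, with probability $\epsilon_r$;
\item each final action is replaced by a uniform one with probability $1/m$.
\end{itemize}
However the free sets are filled in, $\sigma^m$ is completely mixed and tends to $\sigma$.

Fix a $K$-information set $I$, with pooled history $h_K$. The probabilities of the members' own moves cancel in Bayes' rule. So we can compute the belief at $I$ by letting $K$ send the messages listed in $h_K$, and conditioning on the event, also denoted $I$, that it receives the listed messages. Let $B_r$ be the event that in round $r$ some outsider garbles a message to an outsider or, if $r=1$, any message. Let $B$ be the union of the $B_r$ over the rounds before $I$.

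\begin{lemma}\label{lem:belief}
$\Pr(B\mid I)\le R/m$.
\end{lemma}

\begin{proof}
Let $I_r$ be the event that $K$ receives the listed messages through round $r$. It is independent of $B_r$. For $r>1$, this is because those garblings cannot affect $K$ before round $r+1$. For $r=1$, it is because $K$'s shares are uniform whether or not they are garbled.

Whatever happens through round $r$, with probability at least $c_r$ all later messages from outsiders to $K$ are garbled into the listed ones. Hence
\[
\Pr(B_r\mid I)\le\frac{\Pr(B_r\cap I_r)}{\Pr(I)}\le\frac{n^2\epsilon_r\Pr(I_r)}{c_r\Pr(I_r)}\le\frac1m .
\]
Now sum over $r$.
\end{proof}

For $m>R$, let $b^m(I)$ be the distribution on nodes given $I$ and the complement of $B$. Outside $B$, the outsiders' first moves are well formed, so $b^m$ does not depend on how the free sets are filled in. Pass to a subsequence along which $b^m$ converges, and call the limit $b$. By Lemma~\ref{lem:belief}, $b$ is consistent with $\sigma$, however the free sets are filled in.

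Outside $B$, the only messages that outsiders garble are those sent to $K$ after round 1. The coalition could just as well garble these itself. Precisely, let $I$ come after round 1, and fix a continuation strategy for $K$. Consider the following attack, in which the outsiders' types come from $q(\cdot\mid t_K)$ and their plans from $\rho^m$. Until the time of $I$, the coalition sends the messages listed in $h_K$, and from round 2 on it garbles the messages that it gets from outsiders, with probability $\epsilon_r$ in round $r$. Let $E$ be the event that the result is $h_K$. On $E$, it goes on with the given continuation. An outsider's play never depends on what she sent after round 1, so we have:
\begin{itemize}
\item[$(\ast)$] The continuation, played against $\sigma_{-K}$ from the belief $b^m(I)$, gives the same distribution of types and actions as this attack conditioned on $E$.
\end{itemize}

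By Lemma~\ref{lem:attack}(c), no outsider reaches a free set in this attack. So a player's expected utilities under $b$ do not depend on what the others do at their free sets. We can therefore fill in each player's free sets by backward induction, choosing at each one a move that is optimal under $b$ given her later moves. Every information set of hers that follows a free set is free, and consistent beliefs obey Bayes' rule along any continuation. Hence $\sigma_i$ is optimal at all of $i$'s free sets.

\subsection{Checking sequential rationality}

Let $I$ be an eligible $K$-information set that is not free. There are three cases.

\paragraph{$I$ is at the start of round 1.} Every deviation is an attack, and so is equivalent to a one-shot strategy by Lemma~\ref{lem:attack}(d). It is not profitable, by (E1).

\paragraph{$I$ is at the start of a later round.} The members' first moves were well formed, with plans $s_K$. Either $|K|=1$, or $s_K$ has positive probability under $\rho_K(t_K)$.

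Here $E$ is determined by the view. By $(\ast)$ and Lemma~\ref{lem:attack}, under $b^m$ any continuation amounts to handing in $s_K$ against $(\rho^m_{-K},\alpha_{-K})$ and then acting by some rule $\varphi^m:V_K\to\Delta(A_K)$. For the continuation $\sigma_K$ this rule is $\alpha_K$, by part (c).

Suppose that some deviation is profitable under $b$, and let $\varphi$ be a limit point of its rules $\varphi^m$. Then, with $s_K$ handed in against $(\rho_{-K},\alpha_{-K})$, switching from $\alpha_K$ to $\varphi$ is profitable. If $K=\{i\}$, this contradicts (E2) at some $v_i$ of positive probability. Otherwise it contradicts (E1), since $K$ could follow $\rho_K$ and switch to $\varphi$ only when the plans drawn are $s_K$.

\paragraph{$I$ is at the action stage.} Now $K=\{i\}$, and $i$'s word decodes to a polynomial $g$ whose value $g(0)$ she reads. In $(\ast)$, first condition on the part of $E$ that concerns the rounds before $R$. By Lemma~\ref{lem:attack}, $(t_{-i},v)$ is then distributed as when $i$ hands in $s_i$ against $\rho^m_{-i}$, and $g_i$ is uniform subject to $g_i(0)=v_i$ and $g_i(i)=p_i$. In particular, $g_i=g$ with probability at least $\delta_m|\F|^{-k}$.

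Next condition on the word received in round $R$, which is a garbled copy of the values of $g_i$. It differs from $g$ in at most $k$ places and, by (P2), from every other candidate in more than $k$. So its likelihood under any other candidate is at most $\epsilon_R$ times its likelihood under $g$. The posterior odds against $g_i=g$ are thus at most $\epsilon_R|\F|^k/\delta_m$, which tends to $0$.

Given $g_i=g$, the distribution of $(t_{-i},v_{-i})$ is the one in (E2) with $v_i=g(0)$, and the others play $\alpha_{-i}$. By (E2), $\alpha_i(t_i,g(0))$ is optimal under $b$.

\medskip
Thus $(\sigma,b)$ is a $k$-resilient sequential$^*$ equilibrium with the same outcome as $\tau$. This proves Theorem~\ref{thm:main}. \qed

\section{Characterization of $SE^*_k(\Gamma_d)$}\label{sec:char}

The proof above does not go through communication equilibria. This is why it allows any prior: without full support, a communication equilibrium need not be the outcome of a sequential equilibrium \cite{GM}. With full support we recover the familiar description.

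Call $\mu:T\to\Delta(A)$ a \emph{$k$-resilient communication equilibrium} if truthful reporting and obedience satisfy (E1) in the one-shot game with $S_i=T_i$, $V_i=A_i$, and $\nu=\mu$. Unlike Definition~7 of GH, this allows randomized deviations. The difference does not matter for $k=1$ or for strong resilience.

\begin{proposition}\label{prop:char}
If $q$ has full support and $\mu$ has rational probabilities, then $\mu\in SE^*_k(\Gamma_d)$ if and only if $\mu$ is a $k$-resilient communication equilibrium. The same is true if mediators may use arbitrary real probabilities.
\end{proposition}

\begin{proof}
Let $\mu$ be the outcome of an equilibrium with any mediator. A coalition can communicate as the types $t_K'$ would, draw the actions that those types would play, and treat these as recommendations. So every one-shot deviation from $\mu$ is available at its initial information set, and none is profitable.

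Conversely, let the mediator collect reports $t'$ in round 1 and send recommendations drawn from $\mu(t')$ in round 2, with no other communication. The players report truthfully and obey, and they tremble uniformly. By full support, every recommendation that $i$ can receive has positive probability when the others are truthful. So in the limit she believes that they were. After a false report of her own, let her best respond to this belief. After a true one, obedience is optimal, for otherwise she could gain by disobeying that recommendation alone. At an eligible set before the action stage, a coalition has learned nothing beyond $t_K$. Its deviations there are one-shot strategies, and after truthful reports, or before any report, none is profitable.
\end{proof}

\begin{corollary}
If $n>3k$ and $q$ has full support, then the rational outcomes in $SE^*_k(\Gamma_{\CT})$ are exactly the rational $k$-resilient communication equilibria of $\Gamma$.
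\end{corollary}

\section{Conclusion}

With $n>3k$ players, a mediator can be replaced by cheap talk so that every player is rational everywhere, and every coalition that starts out as prescribed is rational throughout the communication phase. For $k=1$ this is GH's theorem. For $k\ge2$, their requirement that coalitions be rational everywhere cannot be met.

We do not know whether Theorem~\ref{thm:main} survives if coalitions are exempted only at the action stage. We have not treated GH's separate result for asynchronous systems, nor mediators that use irrational probabilities when the prior lacks full support.

\appendix
\section{Secure computation: a review}\label{app}

We use the following form of the theorem of Ben-Or, Goldwasser, and Wigderson \cite{BGW}. Asharov and Lindell \cite{AL} give a complete proof.

\begin{theorem}\label{thm:bgw}
Let $n>3k$. Let $F$ map each profile $x$ of inputs to a distribution with rational probabilities on profiles $y$ of outputs, where all input and output sets are finite. There is a protocol $\pi$ for synchronous private channels, with a fixed number of rounds, finite message sets, and coins that are uniform on finite sets, that has the following property.

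For every set $K$ of at most $k$ players and every strategy for $K$, there is a randomized simulator that chooses inputs $x_K$, is told $y_K$ where $y$ is drawn from $F(x)$, and then produces a view for $K$. For every $x_{-K}$, the simulated view and $y_{-K}$ have the same joint distribution as the actual view of $K$ and the outsiders' outputs when the outsiders run $\pi$ on $x_{-K}$.
\end{theorem}

The proof in \cite{AL} uses a broadcast channel, which for $n>3k$ can be replaced by the deterministic agreement protocol of \cite{PSL}. A randomized $F$ reduces to a deterministic one in the usual way. If $N$ is a common denominator of its probabilities, each player also inputs a uniform element of $\mathbb Z_N$, and the sum serves as the random seed.

\begin{thebibliography}{99}

\bibitem{ADGH} I. Abraham, D. Dolev, R. Gonen, and J. Y. Halpern. Distributed computing meets game theory: robust mechanisms for rational secret sharing and multiparty computation. In \emph{Proc. PODC}, 2006.

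\bibitem{ADH} I. Abraham, D. Dolev, and J. Y. Halpern. Lower bounds on implementing robust and resilient mediators. In \emph{Proc. TCC}, 2008. arXiv:0704.3646.

\bibitem{AL} G. Asharov and Y. Lindell. A full proof of the BGW protocol for perfectly secure multiparty computation. \emph{Journal of Cryptology} 30, 2017.

\bibitem{B92} I. B\'ar\'any. Fair distribution protocols or how the players replace fortune. \emph{Mathematics of Operations Research} 17, 1992.

\bibitem{BGW} M. Ben-Or, S. Goldwasser, and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In \emph{Proc. STOC}, 1988.

\bibitem{FL} M. J. Fischer and N. A. Lynch. A lower bound for the time to assure interactive consistency. \emph{Information Processing Letters} 14, 1982.

\bibitem{F90} F. Forges. Universal mechanisms. \emph{Econometrica} 58, 1990.

\bibitem{GH} I. Geffner and J. Y. Halpern. Communication games, sequential equilibrium, and mediators. arXiv:2309.14618, 2023. Journal version: \emph{Journal of Economic Theory}, article 105890, 2024.

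\bibitem{G04} D. Gerardi. Unmediated communication in games with complete and incomplete information. \emph{Journal of Economic Theory} 114, 2004.

\bibitem{GM} D. Gerardi and R. B. Myerson. Sequential equilibria in Bayesian games with communication. \emph{Games and Economic Behavior} 60, 2007.

\bibitem{KW} D. M. Kreps and R. Wilson. Sequential equilibria. \emph{Econometrica} 50, 1982.

\bibitem{Kuhn} H. W. Kuhn. Extensive games and the problem of information. In \emph{Contributions to the Theory of Games II}. Princeton University Press, 1953.

\bibitem{MS} R. J. McEliece and D. V. Sarwate. On sharing secrets and Reed--Solomon codes. \emph{Communications of the ACM} 24, 1981.

\bibitem{PSL} M. Pease, R. Shostak, and L. Lamport. Reaching agreement in the presence of faults. \emph{Journal of the ACM} 27, 1980.

\bibitem{S79} A. Shamir. How to share a secret. \emph{Communications of the ACM} 22, 1979.

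\end{thebibliography}

\end{document}
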